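\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{Th}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{Cor}[definition]{Corollary}

\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\var}{\mathbf{var}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bfseries\LARGE Uniform structure of Hardy spaces and\\[3mm]
Schatten classes with exponent less than one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
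\end{center}

\begin{quotation}
\small
For $0<p<1$, the Hardy space $H_p$, the Schatten class $S_p$ and the
sequence space $\ell_p$ are not locally convex. We prove that none of
them is uniformly homeomorphic to a Banach space. More generally, none
of them is a uniform, or even a coarse, retract of a $q$-convex
quasi-Banach space with $q>p$. It follows that the uniform structure
of $H_p$ or of $S_p$ determines $p$ in the whole range $0<p<\infty$.

The proof rests on a sharp inequality for matrix-valued functions on
a discrete grid. If neighbouring points have values at a bounded
distance, then on a random face of small dimension the corresponding
diagonal entries depend, up to a small error, on one variable each.
These entries can then be forced to jump simultaneously.

By combining this inequality with Talagrand's bound for the variance,
we show that $\ell_p$ with $p<1$ is a coarse retract of a finite sum
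of Lebesgue spaces only if it is linearly complemented in this sum.
This yields the uniform classification of finite sums of sequence
spaces with exponents less than one.
\end{quotation}

\tableofcontents

\section{Introduction}

A central question of nonlinear functional analysis is how much of
the linear structure of a space can be recovered from its uniform
structure. Two spaces are \emph{uniformly homeomorphic} if there is a
bijection between them that is uniformly continuous in both
directions. A quasi-Banach space is \emph{$q$-convex}, $0<q\leq1$, if
it has an equivalent quasi-norm that satisfies
\begin{equation}
  \label{eq:qnorm}
  \|x+y\|^q\leq\|x\|^q+\|y\|^q\,.
\end{equation}
The case $q=1$ is that of Banach spaces. For $p<1$, the Lebesgue
spaces $\ell_p$ and $L_p=L_p[0,1]$, the Hardy space $H_p$ of the unit
disc and the Schatten class $S_p$ are $p$-convex, and are not
$q$-convex for any $q>p$. We refer to \cite{kpr} for the linear theory
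and to \cite{bl} for the nonlinear one. The following facts are
classical:
\begin{itemize}
\item infinite-dimensional Lebesgue spaces with different exponents
  from $[1,\infty)$ are not uniformly homeomorphic
  \cite{enflo69,lind};
\item uniformly homeomorphic Banach spaces have the same
  finite-dimensional subspaces up to a bounded distortion
  \cite{ribe};
\item a locally convex space that is uniformly homeomorphic to a
  Banach space is itself a Banach space \cite{bessaga}.
\end{itemize}

The last result, due to Bessaga, leads to the question of which
non-locally convex spaces can be uniformly homeomorphic to a Banach
space. Enflo \cite{enflo70} proved that no locally bounded one can, if
the Banach space has roundness greater than one, see also
\cite[Sec.~8.7]{baudier-lancien}. This assumption excludes $\ell_1$,
$H_1$ and $S_1$, which are the natural candidates when the space in
question is $\ell_p$, $H_p$ or $S_p$. Weston \cite{weston} showed that
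$L_p$ and $\ell_q$ are not uniformly homeomorphic for $p,q\leq1$. To
the best of our knowledge, it has remained open whether $H_p$ or $S_p$
with $p<1$ is uniformly homeomorphic to some Banach space, and whether
the uniform structure of these spaces depends on $p$ at all.

The usual tools are of little help here. Differentiation is not
available, and quasi-Banach spaces with very different linear
properties may be Lipschitz equivalent \cite{aac,ak}. Embeddings do
not detect the failure of local convexity, since $\ell_p$ with the
metric $\|x-y\|_p^p$ admits a bi-Lipschitz embedding into $\ell_1$,
see \cite{albiac,ab}. Bounded sets do not detect the exponent either,
since the Mazur maps are uniform homeomorphisms between the unit
spheres of all Schatten classes, see \cite{pr}.

In this paper we settle both questions. The idea is to look at
retractions rather than embeddings. In a $q$-convex space one can take
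the average of $K$ points, and about $K^q$ bounded changes of these
points are needed to move the average by a unit distance. A retraction
carries such averages over to $S_p$. We show that in $S_p$ about $K^p$
changes always suffice, if they are chosen appropriately.

Section~\ref{sec:retracts} fixes the terminology and attaches to every
quasi-Banach space $X$ a set $\sD(X)\subset(0,1)$ of diagonal
exponents. This set cannot grow when passing to a retract, and it
contains $p$ if $X$ is $H_p$, $S_p$ or $\ell_p$.

Section~\ref{sec:grid} contains the main inequality. It concerns an
arbitrary matrix-valued function on $\{0,\dots,K\}^n$ and is proved by
restricting the function to a random face. Removing off-diagonal
entries by a random choice of coordinates is a standard device of the
linear theory, see, e.g., \cite{bt}. Here it is applied to all
increments of a nonlinear map on a face at once.

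Section~\ref{sec:convex} shows that a $q$-convex space has no diagonal
exponent below $q$ (Theorem~\ref{th:convex}). Consequently, $H_p$,
$S_p$ and $\ell_p$ with $p<1$ are not uniformly homeomorphic to any
Banach space, and both the Hardy spaces and the Schatten classes are
uniformly distinct for all $p\in(0,\infty)$.

Section~\ref{sec:sums} deals with spaces that are less convex than
$\ell_p$, where averages are of no use. We determine $\sD(X)$ for all
finite sums of Lebesgue spaces (Theorem~\ref{th:sums}) and deduce the
uniform classification of the spaces
$\ell_{p_1}\oplus\dots\oplus\ell_{p_s}$ with exponents less than one.
Sums with exponents greater than one were treated by different methods
in \cite{jls,kr}.

Section~\ref{sec:examples} collects further consequences and indicates
the limits of the method. In particular, we do not decide whether
$L_p$ with $p<1$ is uniformly homeomorphic to $L_1$.

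\section{Retracts of quasi-Banach spaces}
\label{sec:retracts}

\subsection{Basic definitions}

Complex spaces are regarded as real ones. The \emph{modulus} of a map
$f$ between quasi-Banach spaces is
\[
  \omega_f(t)=\sup\{\|f(x)-f(y)\|:\;\|x-y\|\leq t\}\,,\quad t>0\,.
\]
The map is called \emph{coarse} if $\omega_f(t)$ is finite for all
$t$. No continuity is assumed. By subdividing a segment, one sees that
it suffices for $\omega_f(t)$ to be finite for a single $t$. Thus
every uniformly continuous map is coarse.

\begin{definition}
  A quasi-Banach space $Y$ is a \emph{coarse retract} of $X$ if there
  are coarse maps $\alpha:Y\to X$ and $\beta:X\to Y$ such that
  $\sup_{y}\|\beta(\alpha(y))-y\|<\infty$. The spaces are
  \emph{coarsely equivalent} if the maps can be chosen so that also
  $\sup_x\|\alpha(\beta(x))-x\|<\infty$.
\end{definition}

A \emph{uniform retract} is the special case where $\alpha$ and
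$\beta$ are uniformly continuous and $\beta\circ\alpha$ is the
identity. Complemented subspaces are uniform retracts, and uniformly
homeomorphic spaces are coarsely equivalent.

The Schatten class $S_p$ consists of the compact operators $T$ on the
complex space $\ell_2$ whose singular values belong to $\ell_p$, and
$\|T\|_p$ is the $\ell_p$ quasi-norm of these values. Operators are
identified with their matrices $(T_{ab})$. For $p\leq1$ the quasi-norm
satisfies \eqref{eq:qnorm} with $q=p$, see \cite{mccarthy}.
Furthermore,
\begin{equation}
  \label{eq:schatten}
  \|PTP\|_p\leq\|T\|_p\,,\qquad
  \sum_{a,b}|T_{ab}|^2\leq\|T\|_p^2\,,\qquad
  \sum_a|T_{aa}|\leq\|T\|_p\,,
\end{equation}
where $P$ is any orthogonal projection. The last two inequalities
follow from $\|T\|_2\leq\|T\|_1\leq\|T\|_p$. The diagonal matrix with
diagonal $x$ is denoted by $\diag x$.

\subsection{Diagonal exponents}

The projection of $S_p$ onto the diagonal matrices is unbounded for
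$p<1$. Indeed, the $n\times n$ matrix with all entries $1/n$ has
quasi-norm one, while its diagonal has quasi-norm $n^{1/p-1}$. The
following definition covers $S_p$ and $\ell_p$ together without using
such a projection.

\begin{definition}
  \label{def:diag}
  A number $p\in(0,1)$ is a \emph{diagonal exponent} of $X$ if there
  are coarse maps $\Psi:\ell_p\to X$ and $\Phi:X\to S_p$ such that
  \begin{equation}
    \label{eq:factor}
    b=\sup_{x\in\ell_p}\|\Phi(\Psi(x))-\diag x\|_p<\infty\,.
  \end{equation}
  The set of diagonal exponents of $X$ is denoted by $\sD(X)$.
\end{definition}

\begin{lemma}
  \label{lem:D}
  \textup{(i)} If $Y$ is a coarse retract of $X$, then
  $\sD(Y)\subset\sD(X)$.

  \textup{(ii)} Each $p\in(0,1)$ is a diagonal exponent of $\ell_p$,
  $S_p$ and $H_p$.
\end{lemma}
\begin{proof}
  (i) Let $\Psi,\Phi$ be the maps for $Y$, and take
  $\alpha\circ\Psi$ and $\Phi\circ\beta$. These maps are coarse. They
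  satisfy \eqref{eq:factor}, since $\Phi$ is coarse and
  $\beta\circ\alpha$ moves points by a bounded distance.

  (ii) For $\ell_p$ and for $S_p$, one of the two maps is the identity
  and the other is $\diag$. For $H_p$ let $z_j=1-2^{-j}$. By the
  interpolation theorem \cite[Ch.~9]{duren}, the operator
  $Tf=((1-z_j^2)^{1/p}f(z_j))_{j\geq1}$ is a bounded surjection of
  $H_p$ onto the complex space $\ell_p$. The open mapping theorem
  provides a bounded sequence $f_j\in H_p$ with $Tf_j=e_j$, the $j$th
  unit vector. Since $H_p$ is $p$-convex, $\Psi(x)=\sum x_jf_j$ is a
  bounded operator. It remains to put $\Phi=\diag\circ\,T$.
\end{proof}

\section{Matrix-valued functions on a grid}
\label{sec:grid}

\subsection{Response and oscillation}

Fix $p\in(0,1)$ and integers $K\geq1$ and $n\geq2$. Consider the grid
$Q=\{0,\dots,K\}^n$ and a function $\Gamma:Q\to S_p$. An \emph{edge}
in direction $j$ is a pair $v,v+e_j$ of points from $Q$. We write
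$u^{i\to l}$ for the point $u$ with its $i$th coordinate replaced by
$l$. Throughout the paper $\sigma$ is uniformly distributed on
$\{0,1\}^n$, so that $K\sigma$ is a random corner of $Q$.

The reaction of the $i$th diagonal entry to the $i$th variable is
measured by
\[
  R_i(u)=|\Gamma_{ii}(u^{i\to K})-\Gamma_{ii}(u^{i\to0})|\,,
\]
and the \emph{response} of $\Gamma$ is
\[
  R(\Gamma)=\frac1n\sum_{i=1}^n\E R_i(K\sigma)^p\,.
\]

\begin{lemma}
  \label{lem:response}
  If $\sum_{i=1}^n\E|\Gamma_{ii}(K\sigma)-\sigma_i|\leq\eps n$, then
  $R(\Gamma)\geq1-(2\eps)^p$.
\end{lemma}
\begin{proof}
  Let $\xi_i$ be the sum of the values of
  $|\Gamma_{ii}(Kx)-x_i|$ at $x=\sigma^{i\to0}$ and
  $x=\sigma^{i\to1}$. Then $1\leq R_i(K\sigma)+\xi_i$, whence
  $1\leq R_i(K\sigma)^p+\xi_i^p$. Since $\sum_i\E\xi_i\leq2\eps n$,
  the result follows from Jensen's inequality.
\end{proof}

For $u\in Q$ and $S\subset\{1,\dots,n\}$, the \emph{face} $F(u,S)$
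consists of the points of $Q$ that agree with $u$ outside $S$. Define
\[
  \osc(u,S)=\max\{\|\Gamma(v+\one_S)-\Gamma(v)\|_p^p:\;
  v,\,v+\one_S\in F(u,S)\}\,,
\]
where $\one_S=\sum_{i\in S}e_i$. Note that each coordinate from $S$
moves only by one step, while in the definition of the response a
coordinate moves by $K$ steps.

\subsection{Restriction to a random face}

Let $\theta\in(0,1/2]$. Mark each index $i$ with probability $\theta$,
independently of $\sigma$ and of the other indices. Define the random
point $U\in Q$ by letting $U_i=K\sigma_i$ for unmarked $i$, and by
choosing $U_i$ independently and uniformly in $\{0,\dots,K\}$ for
marked $i$. Thus $U$ is close to a corner, but every value is taken by
a positive proportion of its coordinates.

\begin{Th}
  \label{th:grid}
  Assume that $\|\Gamma(v+e_j)-\Gamma(v)\|_p\leq L$ for all edges of
  $Q$. Let $1\leq k\leq n$ and let $S$ be a uniformly chosen
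  $k$-element subset of $\{1,\dots,n\}$, independent of $U$. Then
  \begin{equation}
    \label{eq:main}
    R(\Gamma)\leq\frac{K^p}{k}\,\E\osc(U,S)+(4KL\theta)^p
    +c\,L^pn^{-p/2}\,,
  \end{equation}
  where $c$ depends only on $p$, $k$, $K$ and $\theta$.
\end{Th}
\begin{proof}
  \textsl{Step 1: on a typical face the variables hardly interact.}
  Consider an edge $v,v+e_j$ with increment
  $\Delta=\Gamma(v+e_j)-\Gamma(v)$. For $S\ni j$ put
  \[
    d(v,j,S)=\sum_{a,b\in S,\ (a,b)\neq(j,j)}|\Delta_{ab}|^2\,,
  \]
  and let $d(v,j,S)=0$ if $v_j=K$. Each pair $(a,b)\neq(j,j)$ contains
  an index other than $j$. Given that $j\in S$, such an index belongs
  to $S$ with probability at most $(k-1)/(n-1)\leq k/n$. By
  \eqref{eq:schatten}, for every fixed $v\in Q$,
  \[
    \E\sum_{j\in S}d(v,j,S)\leq\frac{k^2L^2}{n}\,.
  \]
  The same bound holds with $U$ in place of $v$. Define
  $\eta(u,S)\geq0$ by
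  \[
    \eta(u,S)^2=\sum_{v\in F(u,S)}\ \sum_{j\in S}d(v,j,S)\,.
  \]
  Given $S$ and the coordinates of $U$ outside $S$, the point $U$
  takes each value from the face with probability at least
  $(\theta/(K+1))^k$. Therefore,
  \begin{equation}
    \label{eq:eta}
    \E\eta(U,S)^2\leq\Bigl(\frac{K+1}{\theta}\Bigr)^k
    \E\sum_{j\in S}d(U,j,S)
    \leq\Bigl(\frac{K+1}{\theta}\Bigr)^k\,\frac{k^2L^2}{n}\,.
  \end{equation}

  \textsl{Step 2: simultaneous jumps.}
  Fix $u$ and $S$, and write $\eta=\eta(u,S)$. Along an edge of
  $F(u,S)$ in direction $j$, each entry $\Gamma_{ab}$ with $a,b\in S$
  and $(a,b)\neq(j,j)$ changes by at most $\eta$. By the triangle
  inequality, for every $i\in S$ there is $l_i\in\{0,\dots,K-1\}$ such
  that
  \[
    \gamma_i=\Gamma_{ii}(u^{i\to l_i+1})-\Gamma_{ii}(u^{i\to l_i})
  \]
  satisfies $|\gamma_i|\geq R_i(u)/K$. Put $\gamma_i=0$ for
  $i\notin S$. Let $v$ be the point of the face with $v_i=l_i$ for all
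  $i\in S$, and let
  \[
    T=P_S\bigl(\Gamma(v+\one_S)-\Gamma(v)\bigr)P_S\,,
  \]
  where $P_S$ is the coordinate projection. Then
  $\|T\|_p^p\leq\osc(u,S)$ by \eqref{eq:schatten}.

  The points $v$ and $v+\one_S$ are joined by $k$ edges of the face,
  so that $|T_{ab}|\leq k\eta$ for $a\neq b$. For $i\in S$, the points
  $v$ and $u^{i\to l_i}$ are joined by at most $kK$ edges of the face,
  none of which has direction $i$. The same is true for $v+\one_S$ and
  $u^{i\to l_i+1}$. Hence $|T_{ii}-\gamma_i|\leq2kK\eta$. Thus the
  matrix $T-\diag\gamma$ has at most $k^2$ non-zero entries, all
  bounded by $2kK\eta$. The $p$-triangle inequality in $S_p$ yields
  \[
    K^{-p}\sum_{i\in S}R_i(u)^p\leq\|\diag\gamma\|_p^p
    \leq\osc(u,S)+k^2(2kK\eta)^p\,.
  \]
  Now substitute the random $U$ and $S$ and take expectations. Since
  $\P\{i\in S\}=k/n$ and $\E\eta^p\leq(\E\eta^2)^{p/2}$, it follows
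  from \eqref{eq:eta} that
  \begin{equation}
    \label{eq:atU}
    \frac1n\sum_{i=1}^n\E R_i(U)^p
    \leq\frac{K^p}{k}\,\E\osc(U,S)+c\,L^pn^{-p/2}\,.
  \end{equation}

  \textsl{Step 3: return to the corners.}
  The points $U$ and $K\sigma$ are joined by a path that has at most
  $K$ edges for each marked index. The last inequality in
  \eqref{eq:schatten}, applied to each of these edges, gives
  \[
    \sum_{i=1}^n\E|\Gamma_{ii}(U)-\Gamma_{ii}(K\sigma)|
    \leq KL\theta n\,.
  \]
  For $l\in\{0,K\}$, consider the event that $i$ is unmarked and
  $K\sigma_i=l$. These two events are disjoint, have probability at
  least $1/4$ each, and are independent of the other coordinates of
  $U$ and $\sigma$. Therefore,
  \begin{align*}
    \E|R_i(U)-R_i(K\sigma)|
    &\leq\sum_{l\in\{0,K\}}
    \E|\Gamma_{ii}(U^{i\to l})-\Gamma_{ii}((K\sigma)^{i\to l})|\\
    &\leq4\E|\Gamma_{ii}(U)-\Gamma_{ii}(K\sigma)|\,.
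  \end{align*}
  By the inequality $|s^p-t^p|\leq|s-t|^p$ and Jensen's inequality,
  the left-hand side of \eqref{eq:atU} differs from $R(\Gamma)$ by at
  most $(4KL\theta)^p$.
\end{proof}

\begin{Cor}
  \label{cor:limit}
  Let $k$ and $K$ be fixed, and let
  $\Gamma^{(n)}:\{0,\dots,K\}^n\to S_p$, $n\geq2$, satisfy the
  assumption of Theorem~\ref{th:grid} with the same $L$. If
  $\osc(u,S)\leq C$ for all $n$, all $u$ and all $k$-element sets $S$,
  then
  \[
    \limsup_{n\to\infty}R(\Gamma^{(n)})\leq CK^p/k\,.
  \]
\end{Cor}
\begin{proof}
  In \eqref{eq:main} let first $n\to\infty$ and then
  $\theta\downarrow0$.
\end{proof}

\begin{remark}
  The bound is attained. For $\Gamma(u)=\diag(u/K)$ the response is
  one and $\osc(u,S)=kK^{-p}$.
\end{remark}

\section{Retracts of $q$-convex spaces}
\label{sec:convex}

\subsection{Averages over level sets}

A point $u\in Q$ is determined by its \emph{level sets}
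$u^{[1]},\dots,u^{[K]}\in\{0,1\}^n$, where $u^{[l]}_i=1$ if and only if
$u_i\geq l$. They are regarded as elements of $\ell_p$. All level sets
of the corner $K\sigma$ are equal to $\sigma$. Along an edge $v,v+e_i$
exactly one level set changes, namely the one with $l=v_i+1$, and it
changes by $e_i$. The average used in the next proof is the Lov\'asz
extension \cite{lovasz} of a function defined on the discrete cube.

\begin{Th}
  \label{th:convex}
  If $X$ is a $q$-convex quasi-Banach space and $0<p<q\leq1$, then
  $p\notin\sD(X)$.
\end{Th}
\begin{proof}
  We may assume that the quasi-norm of $X$ satisfies \eqref{eq:qnorm}.
  Suppose that $\Psi$ and $\Phi$ are as in Definition~\ref{def:diag},
  and put $a=\omega_\Psi(1)$ and $L=\omega_\Phi(a)$. Fix $k\geq1$ and
  let $K=\lceil k^{1/q}\rceil$. For each $n$ define
  \[
    G(u)=\frac1K\sum_{l=1}^K\Psi(u^{[l]})\,,\qquad
    \Gamma^{(n)}(u)=\Phi(G(u))\,,\quad u\in Q\,.
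  \]
  The increment of $G$ along an edge has quasi-norm at most $a/K$. If
  $S$ has $k$ elements, \eqref{eq:qnorm} implies that
  \[
    \|G(v+\one_S)-G(v)\|\leq k^{1/q}a/K\leq a\,.
  \]
  Hence the increments of $\Gamma^{(n)}$ along edges are bounded by
  $L$, and $\osc(u,S)\leq L^p$.

  Furthermore, $G(K\sigma)=\Psi(\sigma)$. By \eqref{eq:schatten} and
  \eqref{eq:factor}, Lemma~\ref{lem:response} is applicable with
  $\eps=b/n$, so that $\liminf_nR(\Gamma^{(n)})\geq1$.
  Corollary~\ref{cor:limit} now gives
  \[
    k\leq L^p\lceil k^{1/q}\rceil^p\,.
  \]
  Since $L$ does not depend on $k$ and $p<q$, this is impossible for
  large $k$.
\end{proof}

\subsection{Hardy spaces and Schatten classes}

Theorem~\ref{th:convex} together with Lemma~\ref{lem:D} leads to the
following result.

\begin{Cor}
  \label{cor:banach}
  Let $0<p<q\leq1$. None of the spaces $H_p$, $S_p$ and $\ell_p$ is a
  coarse retract of a $q$-convex quasi-Banach space. In particular,
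  none of them is uniformly homeomorphic or coarsely equivalent to a
  Banach space.
\end{Cor}

\begin{Cor}
  \label{cor:scales}
  Let $p,q\in(0,\infty)$. If $H_p$ is uniformly homeomorphic to $H_q$,
  or $S_p$ to $S_q$, then $p=q$.
\end{Cor}
\begin{proof}
  Suppose that $p<q$. If $p<1$, apply Corollary~\ref{cor:banach},
  noticing that $H_q$ and $S_q$ are $\min(q,1)$-convex.

  The case $p\geq1$ is known. For $1\leq t<\infty$, both $H_t$ and
  $S_t$ have best type $\min(t,2)$ and best cotype $\max(t,2)$. This
  holds for $H_t$ since it lies in $L_t$ and contains $\ell_t$, and
  for $S_t$ by \cite{tj}. Type and cotype are preserved by uniform
  homeomorphisms of Banach spaces by Ribe's theorem \cite{ribe}.
\end{proof}

\section{Finite sums of Lebesgue spaces}
\label{sec:sums}

\subsection{Concentration of coordinates}

Theorem~\ref{th:convex} says nothing about diagonal exponents $p>r$ of
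the space $\ell_r$. To exclude them, we first show that a coarse map
from $\ell_p$ into $\ell_r$ spreads its variation over coordinates of
small amplitude. Influence inequalities were used to describe
Lipschitz maps between discrete cubes by Austin \cite{austin}. We need
the following one, due to Talagrand \cite[Th.~1.5]{talagrand}. For a
real function $\varphi$ on $\{0,1\}^n$ let
$D_i\varphi=\varphi(\sigma^{i\to1})-\varphi(\sigma^{i\to0})$. Then
\begin{equation}
  \label{eq:talagrand}
  \var\varphi(\sigma)\leq C_0\sum_{i=1}^n
  \frac{\|D_i\varphi\|_2^2}
  {1+\log(\|D_i\varphi\|_2/\|D_i\varphi\|_1)}\,,
\end{equation}
where $C_0$ is an absolute constant, the norms are those of random
variables, and the terms with $D_i\varphi=0$ are omitted.

Let $A$ be a finite sum of real sequence spaces with exponents from
$[r_*,r]$, where $0<r_*\leq r<p<1$. Enumerate all its coordinates by
$j$, and let $r_j$ be the exponent of the summand to which $j$ belongs.
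The functional
\[
  [x]=\sum_j|x_j|^{r_j}\,,\quad x\in A\,,
\]
is subadditive, and a subset of $A$ is bounded if and only if
$[\,\cdot\,]$ is bounded on it.

\begin{lemma}
  \label{lem:conc}
  Let $f:\ell_p\to A$ be a coarse map. For each $n$ and $j$, choose a
  median $m_j$ of $f_j(\sigma)$ among its values, and put
  $t_j=|f_j(\sigma)-m_j|$. Then
  \[
    \sum_j\E\min(t_j,t_j^2)=o(n)\quad\text{as }n\to\infty\,.
  \]
\end{lemma}
\begin{proof}
  Cut each coordinate into the slices
  \[
    \varphi_\alpha(x)
    =\min\bigl(1,(s(f_j(x)-m_j)-h)_+\bigr)\,,\qquad
    \alpha=(j,s,h),\quad s=\pm1,\quad h=0,1,\dots
  \]
  There are constants $a,a'$ such that $\|x-y\|_p\leq1$ implies
  $[f(x)-f(y)]\leq a$ and $|f_j(x)-f_j(y)|\leq a'$ for all $j$. In this
  case at most $a'+2$ slices of $f_j$ take different values at $x$ and
  $y$, and each difference is at most $\min(1,|f_j(x)-f_j(y)|)$. Since
  $r_j\leq r$,
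  \begin{equation}
    \label{eq:slices}
    \sum_\alpha|\varphi_\alpha(x)-\varphi_\alpha(y)|^r\leq B
    \quad\text{if }\|x-y\|_p\leq1\,,
  \end{equation}
  where $B=(a'+2)a$ does not depend on $n$. The slices take values in
  $[0,1]$, so that the influences $I_{i\alpha}=\|D_i\varphi_\alpha\|_1$
  satisfy
  \begin{equation}
    \label{eq:infl}
    \sum_\alpha I_{i\alpha}\leq B\,,\quad i=1,\dots,n\,.
  \end{equation}

  Fix $\delta\in(0,1)$. Join $i$ and $\alpha$ if $I_{i\alpha}>\delta$,
  and choose a maximal matching $\{(i,\alpha(i)):\,i\in M\}$ in this
  bipartite graph. We claim that $|M|=o(n)$. Fix $k$, let
  $K=\lceil k^{1/p}\rceil$, and let $\Gamma^{(n)}(u)$ be the diagonal
  matrix whose $i$th entry is $\varphi_{\alpha(i)}(u/K)$ for $i\in M$
  and zero otherwise. We apply Corollary~\ref{cor:limit} with the
  exponent $r$ instead of $p$. If $S$ has at most $k$ elements, then
  $\|\one_S/K\|_p\leq1$. Since the $\alpha(i)$ are distinct,
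  \eqref{eq:slices} shows that one can take $L=B^{1/r}$ and $C=B$. The
  response is at least $\delta|M|/n$, because $t^r\geq t$ on $[0,1]$.
  Thus
  \[
    \limsup_{n\to\infty}\frac{\delta|M|}{n}
    \leq\frac{B\lceil k^{1/p}\rceil^r}{k}\,,
  \]
  and the right-hand side tends to zero as $k\to\infty$.

  Now apply \eqref{eq:talagrand} to $\varphi_\alpha$. Its $i$th term
  never exceeds $\|D_i\varphi_\alpha\|_2^2\leq I_{i\alpha}$. If
  $0<I_{i\alpha}\leq\delta$, then either
  $\|D_i\varphi_\alpha\|_2^2\leq\sqrt\delta\,I_{i\alpha}$, or
  $\|D_i\varphi_\alpha\|_2^2/I_{i\alpha}^2\geq\delta^{-1/2}$. In both
  cases the term is at most $\eps(\delta)I_{i\alpha}$, where
  \[
    \eps(\delta)=\max\Bigl(\sqrt\delta,\,
    \bigl(1+\tfrac14\log(1/\delta)\bigr)^{-1}\Bigr)\,.
  \]
  By maximality of the matching, $I_{i\alpha}\leq\delta$ if neither
  $i$ nor $\alpha$ is matched. Bounding the variance of each matched
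  slice by one and using \eqref{eq:infl}, we obtain
  \[
    \sum_\alpha\var\varphi_\alpha(\sigma)
    \leq|M|+C_0B|M|+C_0B\eps(\delta)n\,.
  \]
  Since $\delta$ is arbitrary, the left-hand side is $o(n)$.

  Each $\varphi_\alpha(\sigma)$ vanishes with probability at least
  $1/2$. By the Cauchy--Schwarz inequality,
  $\E\varphi_\alpha(\sigma)^2\leq2\var\varphi_\alpha(\sigma)$. Finally,
  the squares of the slices of $f_j(\sigma)$ add up to
  $\lfloor t_j\rfloor+(t_j-\lfloor t_j\rfloor)^2
  \geq\frac12\min(t_j,t_j^2)$.
\end{proof}

\subsection{Diagonal exponents of a sum}

For coordinates of small amplitude the average over level sets has a
substitute. Split the coordinates into $K$ groups, and let the $l$th
group use the $l$th level set. If the groups are well balanced, an
edge affects only the fraction $1/K$ of an increment, whatever the
exponent of the space.

\begin{Th}
  \label{th:sums}
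  Let $0<p<1$ and
  \[
    X=L_{q_1}(\mu_1)\oplus\dots\oplus L_{q_s}(\mu_s)\oplus Z\,,
  \]
  where $q_1,\dots,q_s\in(0,\infty)$, the measures are sigma-finite,
  and $Z$ is $q$-convex for some $q\in(p,1]$. The following conditions
  are equivalent.
  \begin{itemize}
  \item[\textup{(i)}] For some $i$, we have $q_i=p$ and $\mu_i$ has
    infinitely many atoms.
  \item[\textup{(ii)}] $X$ has a complemented subspace isomorphic to
    $\ell_p$.
  \item[\textup{(iii)}] $\ell_p$ is a coarse retract of $X$.
  \item[\textup{(iv)}] $p\in\sD(X)$.
  \end{itemize}
\end{Th}
\begin{proof}
  The implications from (i) to (ii) and from (ii) to (iii) are
  evident, and (iii) implies (iv) by Lemma~\ref{lem:D}. Suppose that
  (iv) holds and (i) does not.

  Split each Lebesgue space into its atomic and non-atomic parts.
  After decreasing $q$ if necessary, still keeping $q>p$, include in
  $Z$ all parts that are finite-dimensional or have exponent greater
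  than $p$. Then $X=A\oplus N\oplus Z$, where $A$ is as in
  Lemma~\ref{lem:conc} and $N$ is a finite sum of Lebesgue spaces over
  non-atomic measures with exponents at most $p$. Any of the three
  summands may be trivial, in which case the corresponding terms below
  are omitted. Regard $N$ as a space of functions on the disjoint union
  $(\Omega,\mu)$ of its measure spaces, with exponent $r(\omega)$ at
  the point $\omega$. Assuming that the quasi-norm of $Z$ satisfies
  \eqref{eq:qnorm}, put
  \[
    [(x,y,z)]=\sum_j|x_j|^{r_j}
    +\int_\Omega|y(\omega)|^{r(\omega)}\mu(d\omega)+\|z\|^q\,.
  \]
  This functional is subadditive and defines the bounded sets of $X$.

  Let $\Psi=(f,g,h)$ and $\Phi$ be as in Definition~\ref{def:diag}.
  There is $a\geq1$ such that $[\Psi(x)-\Psi(y)]\leq a$ whenever
  $\|x-y\|_p\leq1$, and
  \[
    w(t)=\sup\{\|\Phi(x)-\Phi(y)\|_p:\;[x-y]\leq t\}
  \]
  is finite for all $t$. Fix $k\geq1$ and $\tau\in(0,1/2]$, and let
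  $K=\lceil k^{1/q}\rceil$.

  \textsl{Truncation.} With $m_j$ and $t_j$ as in
  Lemma~\ref{lem:conc}, let $\tilde f_j(x)$ be the point of
  $[m_j-\tau,m_j+\tau]$ nearest to $f_j(x)$, $x\in\{0,1\}^n$. Then
  $|f_j(\sigma)-\tilde f_j(\sigma)|=(t_j-\tau)_+$. Hence
  $f(\sigma)-\tilde f(\sigma)$ is a sum of
  \[
    \nu=\sum_j\lceil(t_j-\tau)_+\rceil
    \leq2\tau^{-2}\sum_j\min(t_j,t_j^2)
  \]
  vectors, each having a single non-zero coordinate of modulus at most
  one. In particular, $\tilde f$ takes values in $A$, and $\E\nu=o(n)$
  by Lemma~\ref{lem:conc}. Put $\tilde\Psi=(\tilde f,g,h)$. Applying
  \eqref{eq:schatten} to each of these $\nu$ steps and to
  \eqref{eq:factor}, we get
  \begin{equation}
    \label{eq:trunc}
    \sum_{i=1}^n\E|\Phi(\tilde\Psi(\sigma))_{ii}-\sigma_i|
    \leq b+w(1)\E\nu=o(n)\,.
  \end{equation}

  \textsl{Extension to the grid.} Let the labels $\lambda_j$ be
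  independent and uniform in $\{1,\dots,K\}$, and independent of all
  other random variables. By Lyapunov's convexity theorem, there is a
  measurable $\lambda:\Omega\to\{1,\dots,K\}$ such that
  \[
    \int_{\{\lambda=l\}}|g(x)-g(y)|^{r(\omega)}\,d\mu
    =\frac1K\int_\Omega|g(x)-g(y)|^{r(\omega)}\,d\mu
  \]
  for all $l$ and all $x,y\in\{0,1\}^n$. Define $G=(G_A,G_N,G_Z)$ on
  $Q$ by
  \[
    G_A(u)_j=\tilde f_j(u^{[\lambda_j]})\,,\quad
    G_N(u)(\omega)=g(u^{[\lambda(\omega)]})(\omega)\,,\quad
    G_Z(u)=\frac1K\sum_{l=1}^Kh(u^{[l]})\,,
  \]
  and let $\Gamma=\Phi\circ G$. Since $G(K\sigma)=\tilde\Psi(\sigma)$,
  the response of $\Gamma$ does not depend on the labels. By
  \eqref{eq:trunc} and Lemma~\ref{lem:response}, it is at least
  $1-o(1)$ as $n\to\infty$.

  \textsl{Increments.} Consider an edge $v,v+e_i$. Let $l=v_i+1$, and
  denote by $\Delta f$, $\Delta\tilde f$, $\Delta g$ and $\Delta h$ the
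  increments between $v^{[l]}$ and $v^{[l]}+e_i$. Then
  \[
    [G(v+e_i)-G(v)]=W+K^{-1}[\Delta g]+K^{-q}[\Delta h]\,,\qquad
    W=\sum_j\one_{\lambda_j=l}\,|\Delta\tilde f_j|^{r_j}\,.
  \]
  Note that $|\Delta\tilde f_j|\leq\min(|\Delta f_j|,2\tau)$. Thus the
  increment of $G$ is at most $a$ for all labels, and its mean is at
  most $aK^{-q}$. Furthermore,
  \[
    \var W\leq\sum_j|\Delta\tilde f_j|^{2r_j}\leq a(2\tau)^{r_*}\,.
  \]
  Call the edge bad if $[G(v+e_i)-G(v)]>2aK^{-q}$. By Chebyshev's
  inequality, a given edge is bad with probability at most
  $K^2(2\tau)^{r_*}$.

  If $S$ has $k$ elements, the face $F(u,S)$ has at most $k(K+1)^k$
  edges. If none of them is bad, then
  $[G(v+\one_S)-G(v)]\leq2akK^{-q}\leq2a$ on this face. In any case
  this quantity is at most $ka$. Therefore, for all $u$ and $S$, the
  mean of $\osc(u,S)$ over the labels is at most
  \[
    C(k,\tau)=w(2a)^p+w(ka)^p\,k(K+1)^kK^2(2\tau)^{r_*}\,.
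  \]

  For every choice of labels, Theorem~\ref{th:grid} is applicable with
  $L=w(a)$. Average \eqref{eq:main} over the labels, let $n\to\infty$
  and then $\theta\downarrow0$. This gives $1\leq K^pC(k,\tau)/k$.
  Letting $\tau\downarrow0$, we arrive at
  \[
    k\leq w(2a)^p\lceil k^{1/q}\rceil^p
  \]
  for all $k$, contrary to $p<q$.
\end{proof}

\begin{Cor}
  \label{cor:sums}
  Let $p_1,\dots,p_s,q_1,\dots,q_t\in(0,1)$. For the spaces
  $\ell_{p_1}\oplus\dots\oplus\ell_{p_s}$ and
  $\ell_{q_1}\oplus\dots\oplus\ell_{q_t}$, each of coarse equivalence,
  uniform homeomorphism and linear isomorphism is equivalent to
  $\{p_1,\dots,p_s\}=\{q_1,\dots,q_t\}$.
\end{Cor}
\begin{proof}
  By Theorem~\ref{th:sums}, the two sets of exponents are the sets of
  diagonal exponents of the two spaces. They coincide for coarsely
  equivalent spaces by Lemma~\ref{lem:D}(i). Conversely, equal sets
  give isomorphic spaces, since $\ell_p\oplus\ell_p$ is isomorphic
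  to~$\ell_p$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Spaces with diagonal exponents}

\begin{example}[Hardy spaces on the polydisc]
  By subharmonicity, $f\mapsto f(\,\cdot\,,0,\dots,0)$ is a contractive
  projection of $H_p(\mathbb{D}^d)$ onto a copy of $H_p$. Hence, for
  $p<1$, this space is not coarsely equivalent to a Banach space, nor
  to $H_q(\mathbb{D}^m)$ for any $q\neq p$ and any $m$.
\end{example}

\begin{example}[Mixed quasi-norms]
  The space $\ell_r(\ell_s)$ is $\min(r,s,1)$-convex and has
  complemented copies of $\ell_r$ and $\ell_s$. If $\min(r,s)<1$, then
  this number is its smallest diagonal exponent, and otherwise there
  are none. Thus $\min(r,s,1)$ is a coarse invariant of these spaces.
\end{example}

\begin{example}[Atomic and non-atomic summands]
  Let $p<1$. By Theorem~\ref{th:sums}, no space $L_q$, $0<q<\infty$,
  has a diagonal exponent. Therefore $H_p$ and $S_p$ are not coarse
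  retracts of any $L_q$. In particular, there is no uniformly
  continuous retraction of $L_p$ of the circle onto its subspace
  $H_p$. For the same reason $L_p\oplus\ell_p$ is not uniformly
  homeomorphic to $L_p$, whereas for $p\geq1$ these two spaces are
  linearly isomorphic.
\end{example}

\subsection{Spaces without diagonal exponents}

\begin{example}[Non-atomic Lebesgue spaces]
  Since $\sD(L_p)$ and $\sD(L_1)$ are both empty, our invariant does
  not separate these spaces. The proof of Theorem~\ref{th:grid} uses
  the fact that a single entry, while moving a unit distance in $K$
  steps, makes a step that costs at least $K^{-p}$. An indicator
  function in $L_p$ can instead be built from $K$ disjoint pieces at
  the cost $1/K$ each. Whether $L_p$ with $p<1$ is uniformly
  homeomorphic to a Banach space is not settled here.
\end{example}

\end{document}
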